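\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\title[Growth of frieze patterns via preprojective modules]
{Growth of frieze patterns of affine type via preprojective modules}
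\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baur, Felikson, Prasad, Tumarkin and Y\i ld\i r\i m showed that the growth
coefficients of the frieze pattern of a tube in an affine cluster category do
not depend on the tube, and can be read off from any homogeneous tube. We give
a short proof of their theorem. Every tube determines a chain of preprojective
modules whose cluster characters solve the linear recurrence of its frieze
pattern. The chains of different tubes meet after each full period, and the
Cayley--Hamilton theorem then gives all growth coefficients at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Frieze patterns} were introduced by Coxeter~\cite{C71}. They are arrays
of integers, written in staggered rows below a row of $0$'s and a row of $1$'s,
in which every diamond
\[
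\begin{matrix} &a&\\ b&&c\\ &d& \end{matrix}
\qquad\text{satisfies}\qquad bc-ad=1 .
\]
Suppose that such a pattern has infinitely many rows and is $n$-periodic. Then
an entry of row $kn$ exceeds the entry directly above it by an amount $s_k$
which depends only on $k$. These \emph{growth coefficients} were found by Baur,
Fellner, Parsons and Tschabold~\cite{BFPT19}.

Representation theory supplies periodic frieze patterns in families. Let $Q$ be
an affine quiver, and fix a cluster-tilting object in its cluster category
$\cC(Q)$. The Caldero--Chapoton map~\cite{CC06,P08} then turns every tube of
$\cC(Q)$ into an infinite frieze pattern. These patterns have different
periods, but the same growth coefficients. For the non-homogeneous tubes, this
was shown with triangulated surfaces in type $\widetilde A$ in~\cite{BFPT19}
and in type $\widetilde D$ in~\cite{BBGTY}. Baur, Felikson, Prasad, Tumarkin
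and Y\i ld\i r\i m~\cite[Theorem~4.5]{BFPTY} proved it for all tubes of all
affine quivers, with a formula for $s_k$ in terms of a homogeneous tube.

Their proof goes through the \emph{difference property} of
Dupont~\cite{Du08} and Ding, Xiao and Xu~\cite{DXX}; see also~\cite{Du10} for
its higher versions. Following~\cite[Section~8]{DXX}, it combines three pairs
of triangles, which involve preprojective modules, preinjective modules, and
regular modules of quasi-lengths $n$, $n-1$ and $n-2$. There are two cases,
according to whether an extending vertex is a sink or a source, and the passage
from $s_1$ to $s_k$ uses Chebyshev polynomials. Plamondon and
Stella~\cite{PS26} gave an independent proof, which also covers the
non-simply-laced types that we do not consider. It is a short deduction from
identities of Reading and Stella between theta
functions~\cite[Theorems~3.1 and~3.8]{RS26}, in which the independence of the
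tube is already present.

In this paper, we prove the theorem of~\cite{BFPTY} with a single family of
short exact sequences. We start from an indecomposable module $E_0$ of defect
$-1$ and extend it by the quasi-simple modules of a tube, one at a time
(Lemma~\ref{lem:step}). Two consecutive extensions give the three-term
recurrence of the frieze pattern (Proposition~\ref{prop:rec}). After $k$ turns
around the tube we reach the unique indecomposable $E_k$ of dimension vector
$\udim E_0+k\delta$, whichever tube was used. The Cayley--Hamilton theorem
gives
\[
s_k=\frac{x_{E_0}+x_{E_{2k}}}{x_{E_k}},
\]
where $x_M$ is the specialised cluster character of $M$; see
Theorem~\ref{thm:main}. The right-hand side does not involve the tube. The
argument is the same for all types, orientations, tubes and values of $k$. It
uses only textbook facts on affine quivers and general properties of cluster
characters, which are stated in Appendix~\ref{sec:background}. In
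Section~\ref{sec:double}, which is not needed for the theorem, we deduce the
formula of~\cite{BFPTY} for $s_1$ in a seed with a double arrow.

The closest earlier arguments come from the study of linear recurrences for
cluster variables. For a homogeneous tube, Lemma~\ref{lem:step} and
Proposition~\ref{prop:rec} are essentially due to Keller and
Scherotzke~\cite[Section~5]{KS11}, and we follow their use of the defect and of
a rotated triangle. Three-term recurrences with periodic coefficients were
found by direct computation in type $\widetilde A$ by Fordy and
Marsh~\cite{FM11} and Fordy and Hone~\cite{FH14}, and case by case in types
$\widetilde D$ and $\widetilde E$ by Pallister~\cite{Pa21}, who noticed that
the periods resemble the ranks of the tubes. The Cayley--Hamilton step also
appears in that work; see~\cite{FH14} and~\cite[Theorem~3.3]{Pa21}. What we add
is a uniform construction of such a recurrence from every tube, and the
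observation that the resulting solutions have terms in common.

\section{Frieze patterns and linear recurrences}\label{sec:friezes}

In this section, we fix notation and show that one solution of a linear
recurrence determines all growth coefficients.

An \emph{infinite frieze pattern} $\F$ is a family of integers $x_{i,j}$,
indexed by pairs of integers $i\le j$, with $x_{i,i}=0$, $x_{i,i+1}=1$ and
\[
x_{i,j}>0,\qquad x_{i,j}\,x_{i+1,j+1}-x_{i+1,j}\,x_{i,j+1}=1
\qquad\text{for } i<j .
\]
Row $r$ consists of the entries $x_{i,i+r+1}$. Row $1$, with entries
$a_j=x_{j-1,j+1}$, is the \emph{quiddity row}; it determines the other rows
through the diamond rule. If $a_{j+n}=a_j$ for all $j$, the \emph{growth
coefficients} of $\F$, as an $n$-periodic pattern, are
\[
s_k(\F)=x_{i,i+kn+1}-x_{i+1,i+kn}\qquad(k\ge1).
\]
They do not depend on $i$, as the next proof also shows. The period $n$ need
not be minimal. As in~\cite{BFPTY}, it will always be the rank of a tube.

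\begin{lemma}\label{lem:trace}
Let $(a_j)_{j\in\Z}$ be an $n$-periodic sequence of integers, and let
$y_0,y_1,\dots$ be positive numbers such that
\begin{equation}\label{eq:hill}
a_jy_j=y_{j-1}+y_{j+1}\qquad(j\ge1).
\end{equation}
Then $(a_j)$ is the quiddity row of an infinite frieze pattern $\F$, and
\[
s_k(\F)=\frac{y_0+y_{2kn}}{y_{kn}}\qquad(k\ge1).
\]
\end{lemma}

\begin{proof}
Define $x_{i,j}$ by $x_{i,i}=0$, $x_{i,i+1}=1$ and
$x_{i,j+1}=a_jx_{i,j}-x_{i,j-1}$. Induction on $j>i$ gives
\begin{equation}\label{eq:product}
A_j\cdots A_{i+1}=
\begin{pmatrix}x_{i,j+1}&-x_{i+1,j+1}\\ x_{i,j}&-x_{i+1,j}\end{pmatrix},
\qquad\text{where }
A_j=\begin{pmatrix}a_j&-1\\1&0\end{pmatrix}.
\end{equation}
Taking determinants yields the diamond rule. Put $v_j=(y_{j+1},y_j)^t$, so that
\eqref{eq:hill} reads $v_j=A_jv_{j-1}$. For $i\ge0$, the inverse of the
product~\eqref{eq:product} sends $v_j$ to $v_i$, and so
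$x_{i,j+1}\,y_j=x_{i,j}\,y_{j+1}+y_i$. By induction, $x_{i,j}>0$ for
$j>i\ge0$, and periodicity extends this to all $i$. Thus the $x_{i,j}$ form a
frieze pattern $\F$.

By~\eqref{eq:product}, $s_k(\F)$ is the trace of $A_{i+kn}\cdots A_{i+1}$.
Permuting the factors cyclically, we get $s_k(\F)=\tr W$ for
$W=A_{kn}\cdots A_1$. As $\det W=1$, the Cayley--Hamilton theorem says that
$W^2+I=s_k(\F)\,W$. We have $Wv_0=v_{kn}$ and, by periodicity,
$W^2v_0=v_{2kn}$. Hence $v_{2kn}+v_0=s_k(\F)\,v_{kn}$, and the second
coordinate is the claimed formula.
\end{proof}

\section{Growth via preprojective modules}\label{sec:main}

Let $Q$ be an acyclic quiver of type $\widetilde A$, $\widetilde D$ or
$\widetilde E$, with minimal positive imaginary root $\delta$, and let $\KK$ be
an algebraically closed field. Modules are finite-dimensional $\KK Q$-modules,
and $\Hom$ and $\Ext^1$ without a subscript are taken over $\KK Q$. The
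\emph{defect} of a module $M$ is $\partial(M)=\langle\delta,\udim M\rangle$.
The labels (R1)--(R4) and (C1)--(C4) refer to Appendix~\ref{sec:background}.

Fix an arbitrary basic cluster-tilting object $T$ of $\cC(Q)$. We write
$X_M=X^T_M$ for the cluster character of $M$ with respect to $T$, and $x_M$ for
the integer obtained by setting all initial variables equal to $1$. If $\cT$ is
a tube of rank $n\ge1$, we label its quasi-simple modules $R_j$, $j\in\Z$, so
that $\tau R_{j+1}=R_j$ and $R_{j+n}=R_j$. The frieze pattern $\F_\cT$ is the
$n$-periodic pattern with quiddity row $(x_{R_j})_{j\in\Z}$.

\begin{lemma}\label{lem:step}
Let $L$ be an indecomposable module of defect $-1$, and let $\cT$ be a tube.
\begin{enumerate}
\item Exactly one quasi-simple module $R$ in $\cT$ has $\Ext^1(R,L)\ne0$, and
this space is one-dimensional.
\item In the non-split sequence $0\to L\to L'\to R\to0$, the module $L'$ is
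indecomposable of defect $-1$, and $\Ext^1(\tau^{-1}R,L')\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (R2), $L$ is preprojective and $\Hom(R_j,L)=0$ for all $j$. The
dimension vectors of $R_1,\dots,R_n$ add up to $\delta$ by (R3), so
\[
\sum_{j=1}^n\dim\Ext^1(R_j,L)=-\langle\delta,\udim L\rangle=1 .
\]

(2) Suppose that $L'$ has an indecomposable summand $Z$ which is not
preprojective. Since $\Hom(Z,L)=0$, the induced map $f\colon Z\to R$ is
non-zero, so $Z$ is regular by (R2). By (R3), the kernel and image of $f$ are
regular. The kernel lies in $L$ and is therefore zero, and the image is $R$
because $R$ is quasi-simple. Then $f^{-1}$ splits the sequence, a
contradiction. Thus every indecomposable summand of $L'$ has negative defect.
As $\partial(L')=\partial(L)+\partial(R)=-1$, there is only one summand.
Finally, $\Ext^1(\tau^{-1}R,L')\cong D\Hom(L',R)\ne0$ by (R1).
\end{proof}

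Choose an indecomposable module $E_0$ of defect $-1$, for example the
projective module at an extending vertex. Given a tube $\cT$, shift the labels
of its quasi-simples so that $\Ext^1(R_0,E_0)\neq0$. Starting from $L_0=E_0$
and applying Lemma~\ref{lem:step} repeatedly, we obtain indecomposable modules
$L_0,L_1,L_2,\dots$ of defect $-1$ and exact sequences
\begin{equation}\label{eq:chain}
0\longrightarrow L_j\longrightarrow L_{j+1}\longrightarrow R_j
\longrightarrow0,\qquad \dim\Ext^1(R_j,L_j)=1\qquad(j\ge0).
\end{equation}

\begin{prop}\label{prop:rec}
For all $j\ge1$, we have $X_{R_j}X_{L_j}=X_{L_{j-1}}+X_{L_{j+1}}$.
\end{prop}

\begin{proof}
Consider the triangles in $\cC(Q)$ induced by the sequences~\eqref{eq:chain}
with indices $j$ and $j-1$. Rotating the second one and using
$R_{j-1}=\tau R_j\cong\Sigma R_j$, we get
\[
L_j\to L_{j+1}\to R_j\to\Sigma L_j
\qquad\text{and}\qquad
R_j\to L_{j-1}\to L_j\to\Sigma R_j .
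\]
Neither triangle splits, since the middle terms are indecomposable. We have
$\Ext^1(L_j,R_j)=0$ by (R2), so $\Ext^1_{\cC(Q)}(R_j,L_j)$ is one-dimensional
by (C1). The multiplication formula (C2) now gives the claim.
\end{proof}

For a homogeneous tube $\cH_\lambda$, let $M_\lambda[j]$ be its indecomposable
module of quasi-length $j$, and put $x_{M_\lambda[0]}=1$ and
$x_{M_\lambda[-1]}=0$. The following is~\cite[Theorem~4.5]{BFPTY}, with the
middle expression added.

\begin{theorem}\label{thm:main}
Let $Q$ be an affine quiver, $T$ a basic cluster-tilting object of $\cC(Q)$,
and $E_0$ an indecomposable module of defect $-1$. For each $k\ge1$ there is a
unique indecomposable module $E_k$ of dimension vector $\udim E_0+k\delta$. For
every tube $\cT$, every homogeneous tube $\cH_\lambda$ and every $k\ge1$,
\[
s_k(\F_\cT)=\frac{x_{E_0}+x_{E_{2k}}}{x_{E_k}}
=x_{M_\lambda[k]}-x_{M_\lambda[k-2]} .
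\]
In particular, the frieze patterns of all tubes of $\cC(Q)$, homogeneous or
not, have the same growth coefficients.
\end{theorem}

\begin{proof}
Let $\cT$ have rank $n$. By~\eqref{eq:chain} and (R3), the module $L_{kn}$ has
dimension vector $\udim E_0+k\delta$. Any indecomposable with this dimension
vector has defect $-1$, so it is preprojective, and it is unique by (R4). Thus
$E_k$ exists, and $L_{kn}\cong E_k$ for every tube.

The modules $L_j$ are rigid by (R4), so the numbers $y_j=x_{L_j}$ are positive
by (C2). By Proposition~\ref{prop:rec}, they satisfy~\eqref{eq:hill} with
$a_j=x_{R_j}$. Lemma~\ref{lem:trace} gives the first equality.

For the second, take $\cT=\cH_\lambda$, so that $n=1$. The rows of
$\F_{\cH_\lambda}$ are constant, and by (C3) the numbers $x_{M_\lambda[j]}$
obey the diamond rule. By induction, row $j$ has the value $x_{M_\lambda[j]}$.
Hence $s_k(\F_{\cH_\lambda})=x_{M_\lambda[k]}-x_{M_\lambda[k-2]}$ by the
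definition of $s_k$.
\end{proof}

\begin{remark}\label{rem:laurent}
The Cayley--Hamilton step needs no specialisation. With $a_j=X_{R_j}$, it gives
the identity of Laurent polynomials
\[
\tr(A_{kn}\cdots A_1)=(X_{E_0}+X_{E_{2k}})/X_{E_k}
\]
for every tube. For $k=1$, a homogeneous tube shows that the common value is
$X_{M_\lambda[1]}$.
\end{remark}

\begin{remark}
The chain~\eqref{eq:chain} is modelled on the line bundles
$\mathcal O\subset\mathcal O(\vec x)\subset\mathcal O(2\vec x)\subset\cdots$
attached to a point of weight $n$ on a weighted projective line of Geigle and
Lenzing~\cite{GL87}. There the chains meet because $n\vec x=\vec c$ for every
point.
\end{remark}

\section{Growth via double arrows}\label{sec:double}

We now deduce the explicit formula of~\cite[Propositions~3.4, 3.5 and
Theorem~3.7]{BFPTY}. Let $U=\bigoplus_v U_v$ be a basic cluster-tilting object
whose quiver has a double arrow $0\rightrightarrows1$. Assume that the other
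arrows at $0$ and $1$ form paths $1\to v\to0$, one for each vertex $v$ in a
set $V$. In the quivers of~\cite{BFPTY}, the set $V$ has at most two elements
in type $\widetilde A$ and three in types $\widetilde D$ and $\widetilde E$.
Put $u_v=x_{U_v}$.

\begin{prop}\label{prop:double}
For every tube $\cT$, the coefficient $s_1(\F_\cT)$ is equal to
\[
\Theta=\frac{u_1}{u_0}+\frac{u_0}{u_1}+\frac{\prod_{v\in V}u_v}{u_0u_1}.
\]
\end{prop}

\begin{proof}
Let $B=\bigoplus_{v\in V}U_v$. Mutation at $0$ replaces $U_0$ by an object
$U_2$ and reproduces the same configuration of arrows, with $(U_1,U_2)$ in
place of $(U_0,U_1)$. By iterating and using (C4), we get rigid indecomposables
$U_0,U_1,U_2,\dots$ and exchange triangles
\[
U_{j-1}\to U_j^{\oplus2}\to U_{j+1}\to\Sigma U_{j-1},\qquad
U_{j+1}\to B\to U_{j-1}\to\Sigma U_{j+1}.
\]
So the positive integers $u_j=x_{U_j}$ satisfy $u_{j-1}u_{j+1}=u_j^2+x_B$, and
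\[
\frac{u_{j-1}^2+u_j^2+x_B}{u_{j-1}u_j}
=\frac{u_{j-1}+u_{j+1}}{u_j}
=\frac{u_j^2+u_{j+1}^2+x_B}{u_ju_{j+1}} .
\]
Hence $(u_{j-1}+u_{j+1})/u_j=\Theta$ for all $j\ge1$. It remains to show that,
for large $j$, the objects $U_{j-1},U_j,U_{j+1}$ can serve as $E_0,E_1,E_2$ in
Theorem~\ref{thm:main}.

Since $\Theta>2$, the integers $u_{j+1}-u_j$ increase strictly, so
$u_j\to\infty$. By (C1) and (R4), $U_j$ is then a module for large $j$, and
$\dim U_j\to\infty$. By (C1), one of the two exchange triangles comes from a
short exact sequence of modules. For large $j$ this cannot be the second one,
because $B$ is fixed. Thus for all large $j$ we have
\[
0\to U_{j-1}\to U_j^{\oplus2}\to U_{j+1}\to0,
\qquad\dim\Ext^1(U_{j+1},U_{j-1})=1 .
\]
The vectors $d_j=\udim U_j$ therefore eventually form an arithmetic
progression, with some difference $\varepsilon$. As $\langle d_j,d_j\rangle=1$
by (R4), we have $\langle\varepsilon,\varepsilon\rangle=0$. So
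$\varepsilon=t\delta$ for an integer $t$, and $t>0$ because the dimensions
grow.

A non-zero map $U_{j+1}\to U_{j-1}$, composed with the two maps of the
sequence, would give a non-zero endomorphism of $U_j$ factoring through the
smaller module $U_{j-1}$. This is impossible, since $\End(U_j)=\KK$. Therefore
\[
-1=\langle d_{j+1},d_{j-1}\rangle=1+2t\,\partial(U_{j-1}),
\]
which forces $t=1$ and $\partial(U_{j-1})=-1$, as required.
\end{proof}

\section{Examples}

We compute the sequences $y_j=x_{L_j}$ for the two quivers considered
in~\cite[Section~5]{BFPTY}, with $T=\KK Q$. In this case $x_M$ is the Euler
characteristic of the variety of all submodules of $M$. The terms
$x_{E_0},x_{E_1},x_{E_2}$ are printed in bold.

\begin{example}
Let $Q$ be of type $\widetilde D_4$, with arrows $4\to3$, $5\to3$, $3\to1$ and
$3\to2$, and let $E_0$ be the simple projective module at $1$. The three tubes
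of rank $2$ give the following sequences.
\[
\begin{array}{ccl}
\toprule
\udim R_0&(a_1,a_2)&y_0,\ y_1,\ y_2,\ \dots\\
\midrule
(0,0,1,0,0)&(8,2)&\mathbf{2},\ 3,\ \mathbf{22},\ 41,\ \mathbf{306}\\
(0,1,1,1,0)&(4,4)&\mathbf{2},\ 6,\ \mathbf{22},\ 82,\ \mathbf{306}\\
(0,1,1,0,1)&(4,4)&\mathbf{2},\ 6,\ \mathbf{22},\ 82,\ \mathbf{306}\\
\bottomrule
\end{array}
\]
Hence $s_1=x_{M_\lambda[1]}=(2+306)/22=14$.
\end{example}

\begin{example}
Let $Q$ be of type $\widetilde E_6$, with arms $3\to2\to1$, $5\to4\to1$ and
$7\to6\to1$, and let $E_0$ be the projective module at $3$. The tube of rank
$2$ gives the first sequence below, and both tubes of rank $3$ give the second.
\[
\begin{array}{cl}
\toprule
(a_1,\dots,a_n)&y_0,\ y_1,\ y_2,\ \dots\\
\midrule
(36,9)&\mathbf{4},\ 34,\ \mathbf{1220},\ 10946,\ \mathbf{392836}\\
(7,7,7)&\mathbf{4},\ 26,\ 178,\ \mathbf{1220},\ 8362,\ 57314,\ \mathbf{392836}\\
\bottomrule
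\end{array}
\]
Hence $s_1=x_{M_\lambda[1]}=(4+392836)/1220=322$. In both examples, the value
agrees with the one found in~\cite{BFPTY}.
\end{example}

\appendix

\section{Background from representation theory}\label{sec:background}

This appendix lists the results that we have used without proof.

\subsection{Modules over affine quivers}

The following facts can be found in~\cite{CB92}, mainly in Sections~7--9. We
write $\tau$ for the Auslander--Reiten translation and $D$ for the $\KK$-dual.
A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$.

\begin{itemize}
\item[(R1)] The Euler form satisfies
$\langle\udim M,\udim N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$, and
$\Ext^1(M,N)\cong D\Hom(N,\tau M)$. The integer vectors $\alpha$ with
$\langle\alpha,\alpha\rangle=0$ are the integer multiples of $\delta$.

\item[(R2)] An indecomposable module is preprojective, regular or preinjective
according as its defect is negative, zero or positive. The indecomposable
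projective at a vertex $e$ has defect $-\delta(e)$, and there is a vertex with
$\delta(e)=1$, called \emph{extending}. If $L$ and $N$ are indecomposable, $L$
is preprojective and $N$ is not, then $\Hom(N,L)=0=\Ext^1(L,N)$. There are no
non-zero maps from preinjective to regular modules.

\item[(R3)] Kernels and images of maps between regular modules are regular. A
non-zero regular module is \emph{quasi-simple} if it has no proper non-zero
regular submodule. The quasi-simples in a tube of rank $n$ form a $\tau$-orbit
of length $n$, and their dimension vectors add up to $\delta$. Tubes of rank
$1$ are called \emph{homogeneous}.

\item[(R4)] Indecomposable preprojective modules are rigid. An indecomposable
rigid module has endomorphism ring $\KK$, and two rigid modules with the same
dimension vector are isomorphic.
\end{itemize}

\subsection{Cluster categories and cluster characters}

The cluster category $\cC(Q)=\mathcal D^b(\KK Q)/\tau^{-1}\Sigma$ is a
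Krull--Schmidt triangulated category with suspension $\Sigma\cong\tau$, and its
tubes are those of the module category~\cite{BMRRT,K05}. For a basic
cluster-tilting object $T$ with $m$ summands, Palu~\cite{P08} defines a Laurent
polynomial $X_M=X^T_M\in\Z[x_1^{\pm1},\dots,x_m^{\pm1}]$ for every object $M$.
Its value at $x_1=\dots=x_m=1$ is
\[
x_M=\chi\bigl(\Gr(\varphi M)\bigr),\qquad\varphi=\Hom_{\cC(Q)}(T,-),
\]
where $\Gr$ is the variety of all submodules over $\End_{\cC(Q)}(T)$ and $\chi$
is the Euler characteristic.

\begin{itemize}
\item[(C1)] (\cite[Section~1]{BMRRT}, \cite{K05}.) The indecomposable objects
of $\cC(Q)$ are, without repetition, the indecomposable modules and the
suspensions of the $m$ indecomposable projectives. A non-split short exact
sequence induces a non-split triangle. For modules $M$ and $N$,
\[
\Ext^1_{\cC(Q)}(M,N)\cong\Ext^1(M,N)\oplus D\Ext^1(N,M).
\]

\item[(C2)] (\cite[Theorem~1.4 and Section~5]{P08}.) We have
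$X_{M\oplus N}=X_MX_N$. If $\Ext^1_{\cC(Q)}(M,N)$ is one-dimensional, with
non-split triangles $N\to B\to M\to\Sigma N$ and $M\to B'\to N\to\Sigma M$,
then $X_MX_N=X_B+X_{B'}$. If $M$ is rigid and indecomposable, then $X_M$ is a
cluster variable. In that case $x_M>0$, because exchange relations involve no
subtraction.

\item[(C3)] (\cite[Proposition~3.10]{CC06}, \cite{DG14}.) In a homogeneous
tube,
\[
x_{M_\lambda[j]}^2=x_{M_\lambda[j-1]}\,x_{M_\lambda[j+1]}+1\qquad(j\ge1).
\]

\item[(C4)] (\cite{BMRRT,BMR08}; used only in Section~\ref{sec:double}.) Let
$U=\bigoplus_vU_v$ be a basic cluster-tilting object, and orient its quiver so
that arrows $i\to v$ correspond to irreducible maps $U_i\to U_v$ in
$\operatorname{add}U$. Each $U_i$ can be replaced by a unique other
indecomposable $U_i^*$ to give a cluster-tilting object, whose quiver is
obtained by mutation at $i$. The space $\Ext^1_{\cC(Q)}(U_i,U_i^*)$ is
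one-dimensional, and the non-split triangles are
\[
U_i\to\bigoplus_{i\to v}U_v\to U_i^*\to\Sigma U_i,\qquad
U_i^*\to\bigoplus_{v\to i}U_v\to U_i\to\Sigma U_i^* .
\]
\end{itemize}

\begin{remark}
Fact (C3) is a special case of the formula $X_{\tau Z}X_Z=X_Y+1$ for an
Auslander--Reiten triangle $\tau Z\to Y\to Z\to\Sigma\tau Z$, which is stated
in~\cite{DG14} over $\mathbb C$. We recall the argument of Caldero and
Chapoton, which gives (C3) over any $\KK$. A homogeneous tube contains no rigid
indecomposable, and hence no summand of $T$ or $\Sigma T$.
By~\cite[Proposition~3.2]{BMR07}, the functor $\varphi$ therefore sends the
Auslander--Reiten triangle ending in $M_\lambda[j]$ to an almost split sequence
\[
0\to N\to N'\xrightarrow{\ \pi\ }N\to0,
\]
where $N=\varphi M_\lambda[j]$ and
$N'=\varphi(M_\lambda[j-1]\oplus M_\lambda[j+1])$. Consider the map
$\Gr(N')\to\Gr(N)\times\Gr(N)$ given by $Y\mapsto(Y\cap N,\pi Y)$. Its fibre
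over $(N_1,N_2)$ consists of the splittings of
$0\to N/N_1\to\pi^{-1}(N_2)/N_1\to N_2\to0$. By the almost split property, the
fibre over $(0,N)$ is empty and every other fibre is an affine space. Hence
$\chi(\Gr(N'))=\chi(\Gr(N))^2-1$, which is (C3).
\end{remark}

\begin{thebibliography}{BMRRT06}

\bibitem[BBGTY]{BBGTY}
K.~Baur, L.~Bittmann, E.~Gunawan, G.~Todorov and E.~Y\i ld\i r\i m,
\emph{Infinite friezes of affine type $D$}, preprint, 2024.

\bibitem[BFPTY26]{BFPTY}
K.~Baur, A.~Felikson, D.~Prasad, P.~Tumarkin and E.~Y\i ld\i r\i m,
\emph{Growth of infinite frieze patterns of affine type}, arXiv:2603.21157.

\bibitem[BFPT19]{BFPT19}
K.~Baur, K.~Fellner, M.~J. Parsons and M.~Tschabold,
\emph{Growth behaviour of periodic tame friezes},
Rev. Mat. Iberoam. \textbf{35} (2019), 575--606.

\bibitem[BMRRT06]{BMRRT}
A.~B. Buan, B.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov,
\emph{Tilting theory and cluster combinatorics},
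Adv. Math. \textbf{204} (2006), 572--618.

\bibitem[BMR07]{BMR07}
A.~B. Buan, B.~Marsh and I.~Reiten,
\emph{Cluster-tilted algebras},
Trans. Amer. Math. Soc. \textbf{359} (2007), 323--332.

\bibitem[BMR08]{BMR08}
A.~B. Buan, B.~Marsh and I.~Reiten,
\emph{Cluster mutation via quiver representations},
Comment. Math. Helv. \textbf{83} (2008), 143--177.

\bibitem[CC06]{CC06}
P.~Caldero and F.~Chapoton,
\emph{Cluster algebras as Hall algebras of quiver representations},
Comment. Math. Helv. \textbf{81} (2006), 595--616.

\bibitem[Cox71]{C71}
H.~S.~M. Coxeter, \emph{Frieze patterns},
Acta Arith. \textbf{18} (1971), 297--310.

\bibitem[CB92]{CB92}
W.~Crawley-Boevey, \emph{Lectures on representations of quivers},
lecture notes, Oxford, 1992.

\bibitem[DXX13]{DXX}
M.~Ding, J.~Xiao and F.~Xu,
\emph{Integral bases of cluster algebras and representations of tame quivers},
Algebr. Represent. Theory \textbf{16} (2013), 491--525.

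\bibitem[DG14]{DG14}
S.~Dominguez and C.~Geiss,
\emph{A Caldero--Chapoton formula for generalized cluster categories},
J. Algebra \textbf{399} (2014), 887--893.

\bibitem[Dup08]{Du08}
G.~Dupont,
\emph{Generic variables in acyclic cluster algebras and bases in affine cluster
algebras}, arXiv:0811.2909.

\bibitem[Dup10]{Du10}
G.~Dupont,
\emph{Transverse quiver Grassmannians and bases in affine cluster algebras},
Algebra Number Theory \textbf{4} (2010), 599--624.

\bibitem[FH14]{FH14}
A.~P. Fordy and A.~Hone,
\emph{Discrete integrable systems and Poisson algebras from cluster maps},
Comm. Math. Phys. \textbf{325} (2014), 527--584.

\bibitem[FM11]{FM11}
A.~P. Fordy and B.~Marsh,
\emph{Cluster mutation-periodic quivers and associated Laurent sequences},
J. Algebraic Combin. \textbf{34} (2011), 19--66.

\bibitem[GL87]{GL87}
W.~Geigle and H.~Lenzing,
\emph{A class of weighted projective curves arising in representation theory of
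finite dimensional algebras},
Lecture Notes in Math. \textbf{1273}, Springer, 1987, 265--297.

\bibitem[Kel05]{K05}
B.~Keller, \emph{On triangulated orbit categories},
Doc. Math. \textbf{10} (2005), 551--581.

\bibitem[KS11]{KS11}
B.~Keller and S.~Scherotzke,
\emph{Linear recurrence relations for cluster variables of affine quivers},
Adv. Math. \textbf{228} (2011), 1842--1862.

\bibitem[Pal21]{Pa21}
J.~Pallister,
\emph{Linear relations and integrability for cluster algebras from affine
quivers}, Glasg. Math. J. \textbf{63} (2021), 584--621; arXiv:1909.10306.

\bibitem[Pal08]{P08}
Y.~Palu,
\emph{Cluster characters for $2$-Calabi--Yau triangulated categories},
Ann. Inst. Fourier \textbf{58} (2008), 2221--2248.

\bibitem[PS26]{PS26}
P.-G. Plamondon and S.~Stella,
\emph{On the growth of friezes via theta functions}, arXiv:2604.10365.

\bibitem[RS26]{RS26}
N.~Reading and S.~Stella,
\emph{Theta functions in acyclic affine type}, arXiv:2603.23429.

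\end{thebibliography}

\end{document}
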